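# An asymptotically sharp Drisko theorem for general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $(2+o(1))n$ matchings of size $n$ in an arbitrary graph have a rainbow matching of size $n$. The constant 2 is optimal, and the best previous bound was $3n-3$. This settles the asymptotic form of a conjecture of Aharoni, Berger, Chudnovsky, Howard and Seymour, which originates in work of Barát, Gyárfás and Sárközy.

## 1. Introduction

Let $F_1,\dots,F_N$ be matchings in a graph, not necessarily disjoint or distinct. We call their indices *colours*. A matching is *rainbow* if its edges can be taken from distinct $F_c$. Let $f(n)$ be the least $N$ such that any $N$ matchings of size $n$ have a rainbow matching of size $n$.

Taking $n-1$ copies of each perfect matching of the cycle $C_{2n}$ shows that $f(n)\ge 2n-1$. In bipartite graphs $2n-1$ matchings suffice, by Drisko [7] and Aharoni–Berger [1]. Following Barát, Gyárfás and Sárközy [5], it was conjectured in [2] that $f(n)=2n$ for even $n$ and $f(n)=2n-1$ for odd $n$. The previous results are as follows.

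- Aharoni, Berger, Chudnovsky, Howard and Seymour [2] proved $f(n)\le 3n-2$. Holmsen and Lee [9] gave a topological proof.
- Aharoni, Briggs, Kim and Kim [3] proved $f(n)\le 3n-3$ for $n\ge3$. To my knowledge this is the best bound to date.
- Aharoni, Holzman and Jiang [4] proved that $2n$ matchings give a rainbow *fractional* matching of size $n$.
- Chakraborti and Loh proved that $(2+o(1))n$ matchings suffice if they are *pairwise edge-disjoint* (see the account in [6]).

We determine $f$ asymptotically, with no assumption on the matchings.

**Theorem.** *For every $\varepsilon>0$ and all sufficiently large $n$, any family of at least $(2+\varepsilon)n$ matchings of size $n$ has a rainbow matching of size $n$. Hence $f(n)=(2+o(1))n$.*

The exact conjecture is not proved here.

**The method.** Linusson, Shareshian and Welker [10] analysed graphs of bounded matching number by adding and deleting edges while controlling the Gallai–Edmonds decomposition. This reduces each factor-critical component on $2p+1$ vertices to a tree of triangles with $3p$ edges. The same count is the source of the constant 3 above.

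We use their combinatorial idea, without the topology. Lemma 2.4 shows that nearly $p$ of the $3p$ edges can be taken from a prescribed large matching. If the edges of that matching have many colours, they need no colours of their own. To exploit this, we first contract long odd cycles, which use colours efficiently, as observed in [3]. After that, all the necessary exchanges are local. We then alternate between releasing colours and spending them on the growth step of [2].

## 2. Matching theory

Write $\nu(G)$ for the matching number and $e(G)$ for the number of edges. Let $\operatorname{cyc}(G)$ be the cycle rank, that is, edges minus vertices plus components. Let $D(G)$ be the set of vertices missed by some maximum matching. Let $A(G)$ be the set of their neighbours outside $D(G)$, and let $C(G)$ be the remaining vertices. The components of $G[D(G)]$ are called *pieces*. A graph is *factor-critical* if deleting any vertex leaves a graph with a perfect matching.

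**Gallai–Edmonds theorem** (see [11]). *The pieces are factor-critical, and there are $|A|+|V|-2\nu$ of them. Every maximum matching consists of near-perfect matchings of the pieces, a perfect matching of $C$, and a matching of $A$ into distinct pieces. Every nonempty $A'\subseteq A$ has neighbours in more than $|A'|$ pieces.*

Put $\beta(G)=\sum_W(|W|-1)/2$, summing over pieces. This is the number of edges that any maximum matching has inside $D(G)$, and
$$\nu=\beta+|A|+|C|/2.$$

Let $M$ be a maximum matching. An *$M$-blossom* is a factor-critical subgraph whose vertex set consists of one vertex missed by $M$ and the ends of some edges of $M$. An odd cycle $Z$ is *nice* if it is a blossom for some maximum matching. Equivalently, $G-V(Z)$ has a matching of size $\nu(G)-(|Z|-1)/2$.

An *ear* of an $M$-blossom $B$ is a path with distinct ends in $B$ whose interior is nonempty, avoids $B$, and is perfectly matched by $M$-edges of the path. To *switch* a matching along an alternating path or cycle is to take the symmetric difference.

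We use four standard facts.

**(F1)** A vertex $v$ lies in $D(G)$ if and only if an even $M$-alternating path joins a missed vertex to $v$.

**(F2)** *Let $u\ne w$ be missed by maximum matchings $M_u,M_w$ respectively, and suppose $\nu(G+uw)=\nu(G)$. Then one component of $M_u\triangle M_w$ is an even $u$–$w$ path. Together with $uw$ it forms an odd cycle that is an $M_u$-blossom of $G+uw$.*

Otherwise, switching $M_u$ along the component at $w$ would give a maximum matching missing both $u$ and $w$.

**(F3)** (Shrinking [8].) *Let $B$ consist of one vertex missed by $M$ and the ends of some edges of $M$. For each $v\in D(G)$, the graph $G/B$ has a matching of size $\nu(G)-(|B|-1)/2$ missing the image of $v$. If $G[B]$ is factor-critical, this matching is maximum.*

For the first claim, use the part of the path in (F1) from its last vertex in $B$, if there is one. For the second, lift matchings of $G/B$ to $G$.

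**(F4)** *An ear $P$ of an $M$-blossom $B$ lies on a nice odd cycle in $B\cup P$. The matching that shows it is nice can be taken in $B\cup M$.*

Indeed, if $P$ has ends $a,a'$, close it with the $a$–$a'$ path in the symmetric difference of perfect matchings of $B-a$ and $B-a'$.

### Skeletons

A *skeleton* is a graph in which $C$ spans only isolated edges, called *$C$-edges*, and each vertex of $A$ has exactly two neighbours, both in $D$. By Gallai–Edmonds, contracting the pieces of a skeleton gives a forest. Conversely, join disjoint factor-critical graphs in a forest pattern through new vertices of degree two, and add isolated edges. The result is a skeleton with those graphs as its pieces.

In a skeleton, every cycle lies in a piece. In each component other than a $C$-edge, a maximum matching misses exactly one vertex $y$, and it matches each vertex of $A$ away from $y$.

Each of the following operations on a skeleton gives a skeleton with the same $\nu$.

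- Add an edge from $D$ to $C$. This enlarges $D$.
- Add an edge between two vertices of $D$ in one component. If they lie in different pieces, this enlarges $D$, by the formula for the number of pieces.

**Lemma 2.1.** *Let $J$ be a spanning subgraph of $K$ with $\nu(J)=\nu(K)$. Suppose $J$ is a skeleton, and let $v\in D(K)$. There is $y\in D(J)$ such that, for every maximum matching $M$ of $J$ missing $y$, the graph $K$ contains:*

- *an $M$-blossom $Z$ that is either $y$ alone or an odd cycle through $y$;*
- *an even $M$-alternating path $P$ from $Z$ to $v$, with all vertices after the first in $C(J)\setminus V(Z)$.*

*In particular, $M\cup Z\cup P$ contains a maximum matching missing $v$.*

*Proof.* Apply (F1) in $K$ to a maximum matching of $J$. Let $w$ be the last vertex outside $C(J)$ on the resulting path to $v$. It is at an even position, so $w\in D(K)$. The rest of the path alternates with $C$-edges of $J$, which belong to every maximum matching of $J$.

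If $w\in D(J)$, take $Z=y=w$. Otherwise let $y\in D(J)$ be a neighbour of $w$, and obtain $Z$ through $yw$ from (F2). Start $P$ at the last vertex of the path that lies in $Z$. This vertex is at an even position, because each $C$-edge of $J$ has both ends or neither end in $Z$. ∎

**Lemma 2.2.** *For $S\subseteq D(K)$, there is a spanning skeleton $H\subseteq K$ with $\nu(H)=\nu(K)$, $S\subseteq D(H)$ and $e(H)\le 2\nu(K)+|S|$.*

*Proof.* A skeleton has $2\beta+\operatorname{cyc}+2|A|+|C|/2$ edges, so it suffices to achieve $\operatorname{cyc}(H)\le|S|$. Start with a maximum matching. We show how to add a vertex $v\in D(K)$ to $D(H)$, losing no vertex of $D(H)$ and raising the cycle rank by at most one.

By (F3), we may contract the pieces of $H$ in both graphs and restore them afterwards. So assume $H$ is a forest. Take $y,M,Z,P$ from Lemma 2.1, and root each odd component of $H$ at its $M$-missed vertex. Form a new graph from $Z$, $P$, the edges of $M$ outside $Z$, and the edge from each vertex of $A(H)\setminus V(Z)$ to its parent.

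Contracting $Z$ makes this graph a forest. It is therefore a skeleton whose pieces are $Z$, the vertices of $D(H)$ outside $Z$, and the vertices at positive even positions on $P$. It has the required properties. ∎

**Lemma 2.3.** *Let $K$ be factor-critical on $2p+1$ vertices. Let $J$ be a spanning subgraph with $\nu(J)=p$ and $\operatorname{cyc}(J)\le\beta(J)$. Then $J$ lies in a factor-critical subgraph of $K$ with at most $3p$ edges.*

*Proof.* While $J$ is not factor-critical, we add edges, preserving $\operatorname{cyc}\le\beta$. At the end $e(J)=2p+\operatorname{cyc}(J)\le3p$.

If $A(J)=\emptyset$, then $D(J)$ is a component of $J$. Add an edge of $K$ leaving it. The cycle rank is unchanged, and $\beta$ does not decrease.

Otherwise, contract the pieces of $J$ in both graphs. By (F3), $K$ remains factor-critical. Take an edge $xy$ of $J$ with $x\in A(J)$ and $y\in D(J)$, and a maximum matching $M$ of $J$ missing $y$. By (F2), $K$ has an $M$-alternating $y$–$x$ path, say of length $2j$. Add its $j$ non-matching edges to $J$. The $j$ matching edges of the path were not inside $D(J)$, and now they are. Thus $\beta$ rises by at least $j$, and $\operatorname{cyc}$ rises by at most $j$. ∎

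The next lemma turns the constant 3 into 2.

**Lemma 2.4.** *Let $K$ be factor-critical on $2p+1$ vertices. Let $H$ be a spanning subgraph with $\nu(H)=p$, and let $M\subseteq H$ be a matching of size $p-d$. There is a factor-critical spanning subgraph $J\subseteq K$ with*
$$|E(J)\setminus M|\le 2p+3d,\qquad \nu(J\cap H)=p,\qquad D(J\cap H)=D(H).$$

*Proof.* We build $J_0\subseteq H$ from the decomposition $(D,A,C)$ of $H$.

In each piece $W$, take a near-perfect matching. After switching alternating cycles, its union with $M[W]$ is acyclic. By Lemma 2.3, extend this union inside $H[W]$ to a factor-critical graph of cycle rank at most $(|W|-1)/2$. On $C$, similarly take an acyclic union of $M[C]$ and a perfect matching.

Next, join each vertex of $A$ to two pieces, in a forest pattern. To do so, fix a maximum matching and call a piece reached if it contains a missed vertex. By the last assertion of Gallai–Edmonds, as long as some vertices of $A$ are untreated, one of them has a neighbour in a reached piece. Add that edge and its matching edge, thereby reaching one more piece.

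We can make this forest contain every $M$-edge $xw$ with $x\in A$ and $w\in D$. Delete the two edges at $x$. At least one former neighbour of $x$ is now not connected to $w$. Restore the edge to that neighbour and add $xw$.

The resulting $J_0$ has $\nu(J_0)=p$, $D(J_0)=D$ and $\operatorname{cyc}(J_0)\le\beta(H)=\beta(J_0)$. It contains all of $M$ except the $a_1$ edges inside $A$ and the $a_2$ edges from $A$ to $C$. Since
$$p-d\le\beta(H)+(|A|-a_1)+(|C|-a_2)/2,$$
we have $a_1+a_2\le2d$. Lemma 2.3 extends $J_0$ to a factor-critical $J$ with at most $3p$ edges, of which at least $p-3d$ lie in $M$. ∎

## 3. Thin skeletons

Fix an integer $\ell\ge3$. A skeleton is *thin* if it has no nice odd cycle longer than $\ell$. The pieces of a thin skeleton are themselves thin.

We will use the following construction twice.

**(∗)** Let $M$ be a maximum matching of a skeleton, and let $O$ be an $M$-alternating cycle. Since $V(O)\subseteq D$, an alternating path runs from a missed vertex to $O$. Stop at its first vertex $x\in O$, append the $M$-edge $xy$, and switch. The resulting matching $M'$ misses $y$ and meets $E(O)$ in exactly the $M$-edges other than $xy$. By (F2), some odd cycle $Y$ through $xy$ is an $M'$-blossom. The vertices of $O$ outside $Y$ form the interiors of at most $|Y|$ ears of $Y$.

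**Lemma 3.1.** *Let $K$ be thin and let $M$ be a maximum matching.*

(a) *Let $J\subseteq K$ be spanning, with $M\subseteq J$ and $D(J)=D(K)$. Suppose $M$ misses $u$, and $w\in D(K)$ is at distance $d$ from $u$ in $K$. Then $J$ has a maximum matching $M'$ missing $w$ with $|M\triangle M'|\le\ell d$.*

(b) *Every $M$-alternating cycle has length at most $\ell^2$.*

(c) *Let $S$ be a connected subgraph of a piece $W$. Suppose $S$ has at most $\ell$ vertices and contains the vertex that $M$ does not match inside $W$. Let $P\subseteq W$ be a path with ends in $S$ whose interior is perfectly matched by $M$-edges of $P$. Then $P$ has at most $2\ell^3$ vertices.*

*Proof.* (a) Follow a shortest path. For a step $uu'$ inside $D(K)$, apply (F2) with a maximum matching of $J$ missing $u'$, and switch along the resulting path. By thinness it has fewer than $\ell$ edges. For a step $uxu'$ with $x\in A(K)$, replace $xu'$ by $xu$. The edge $xu$ lies in $J$, because every maximum matching missing $u'$ uses it.

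(b) In (∗) we have $|Y|\le\ell$. By (F4), each ear has fewer than $\ell$ interior vertices.

(c) Work in $W$, and grow an $M$-blossom $B$ from the missed vertex. Suppose an edge $uv$ of $S$ has $u\in B$ and $v\notin B$. Rematch $B$ to miss $u$, and apply (F2) to get a nice odd cycle $Z$ through $uv$. Then $B\cup Z$ is again an $M$-blossom. Eventually $B$ contains $V(S)$ and has at most $\ell^2$ vertices. The vertices of $P$ outside $B$ lie on at most $\ell^2$ ears, each with at most $\ell$ vertices by (F4). ∎

For $H\subseteq K$, say that $(K,H)$ has *cost at most $\rho$* if every $v\in D(K)$ is missed by a maximum matching of $K$ with at most $\rho$ edges outside $H$. When the cost is bounded, thinness after adding an edge can be tested on bounded extensions of $H$.

**Lemma 3.2.** *Let $K$ be thin. Let $H\subseteq K$ be spanning with $\nu(H)=\nu(K)$, and suppose $(K,H)$ has cost at most $\rho$. Let $e=uw\notin E(K)$, with $u\in D(K)$ and $w\in D(K)\cup C(K)$. Suppose that, for every $E\subseteq E(K)$ with $|E|\le2\rho+12\ell^5$, the graph $H+E+e$ has matching number $\nu(K)$ and no nice odd cycle longer than $\ell$. Then $K+e$ is a thin skeleton with matching number $\nu(K)$.*

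*Proof.* If $w\in C(K)$, no cycle is created, and in any matching $e$ can be replaced by the $C$-edge at $w$. So no new nice cycle arises.

Now let $w\in D(K)$. For $z\in D(K)$, let $M_z$ be a matching supplied by the cost bound. If $u,w$ lay in different components, then $M_u$, $M_w$ and $e$ would combine into a larger matching, contrary to the hypothesis. So $K+e$ is a skeleton with the same $\nu$. We work in the component containing $e$, using a fixed maximum matching of $H$ elsewhere.

*Step 1: truncation.* Let $Z$ be a nice odd cycle of $K+e$, with an edge $zz'$ such that $z,z'\in D(K)$. Take maximum matchings $N_z,N_{z'}$ of $K+e$ missing $z,z'$ respectively, whose symmetric difference is the path $Z-zz'$. Suppose all cycles of $M_z\triangle N_z$ and $M_{z'}\triangle N_{z'}$ have length at most $3\ell^4$. We claim that $|Z|\le\ell$.

If not, switch $M_z$ and $M_{z'}$ along those cycles that meet the first $\ell+1$ vertices of $Z-zz'$. The new matchings agree with $N_z,N_{z'}$ at these vertices. So the cycle they give in (F2) is longer than $\ell$. But these matchings and $zz'$ have at most $2\rho+6(\ell+1)\ell^4+1$ edges outside $H$, contradicting the hypothesis.

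*Step 2: nice odd cycles through $e$ have length at most $\ell$.* Take $zz'=e$ in Step 1. All four matchings lie in $K$, so Lemma 3.1(b) applies.

*Step 3: if $M$ is a maximum matching of $K$, every $M$-alternating cycle $O$ through $e$ has length at most $3\ell^4$.* Apply (∗) in $K+e$, and note that $M'\subseteq K$. The cycle $Y$ either contains $e$ or is nice in $K$, so $|Y|\le\ell$.

Let $P$ be one of the ears, and let $Y_P$ be the cycle from (F4). If $e\in Y_P$, then $|Y_P|\le\ell$ by Step 2. If $e\notin Y\cup P$, then $Y_P$ is nice in $K$, with the same conclusion.

In the remaining case, $e\in Y$ and $Y_P$ lies in a piece $W$ of $K$. Edges of $K$ leaving $W$ are bridges, so the path $Y-e$ meets $W$ in a subpath $S$. This subpath contains the ends of $P$. It also contains the vertex that $M'$ does not match inside $W$: that vertex is $y$ if $y\in W$, and otherwise it is where paths from $y$ enter $W$. By Lemma 3.1(c), $P$ has at most $2\ell^3$ vertices.

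Therefore $|O|\le\ell+2\ell^4\le3\ell^4$.

*Step 4.* A nice odd cycle of $K+e$ that avoids $e$ lies in $D(K)$. By Step 3 and Lemma 3.1(b), Step 1 applies to any of its edges. ∎

**Lemma 3.3.** *Let $W$ be thin and factor-critical. Let $J_1,J_2$ be spanning subgraphs with near-perfect matchings and $D(J_1)\subseteq D(J_2)$. There is a family of at most $9\ell^3|W|$ cycles, each of length at most $\ell^2$, with the following property. For every $z\in D(J_1)$ there are perfect matchings $M^i_z$ of $J_i-z$, for $i=1,2$, such that every cycle of $M_z^1\triangle M_z^2$ belongs to the family.*

*Proof.* Order $D(J_1)$ by walking around a spanning tree of $W$. The distances between consecutive vertices sum to at most $2|W|$. Choose the first two matchings arbitrarily.

Suppose $z'$ follows $z$ and is at distance $d$ from it. By Lemma 3.1(a), changing at most $\ell d$ edges of $M_z^i$ gives a perfect matching $M$ of $W-z'$. Compare $M$ with any perfect matching of $J_i-z'$, and switch the cycles that contain an edge outside $J_i$. This gives $M^i_{z'}\subseteq J_i$. By Lemma 3.1(b), $|M^i_z\triangle M^i_{z'}|\le2\ell^3d$.

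The cycles of $M^1_{z'}\triangle M^2_{z'}$ are disjoint, and each one that did not occur for $z$ contains a changed edge. So at most $|W|+8\ell^3|W|$ cycles occur altogether. ∎

## 4. Contracting efficient blossoms

We begin the proof of the Theorem. Assume $\varepsilon<1/2$ and consider a counterexample. A greedy choice gives a rainbow matching of size at least $n/2$. So, after decreasing $n$, shrinking the matchings and discarding colours, we may assume that:

- $n$ is large;
- there are $N=\lceil(2+\varepsilon)n\rceil\le3n$ colours;
- the largest rainbow matching has size exactly $n-1$.

We may also take the vertex set to be finite. Set
$$\eta=\varepsilon/40,\quad h=\lceil1/\eta\rceil,\quad \alpha=2^{-h}\eta/4,\quad L=\lceil2/\alpha\rceil,\quad \ell=L^2+L+1.$$
Choose a positive integer $q$ with $\alpha q^2/4>2qL+L^2$, and set
$$s=(q+1)^2,\quad \tau=hs+2q+1,\quad m=\lceil4(h^2\tau+2)/\alpha\rceil,\quad \delta=\frac{\varepsilon}{3m^2}.$$

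A *block system* is a family of disjoint odd vertex sets $B$ of size at least 3, called *blocks*, together with disjoint sets of colours $\Pi(B)$, called *palettes*. We require that, for every $v\in B$, the set $B-v$ has a rainbow perfect matching with colours in $\Pi(B)$.

Contract the blocks, and call the resulting vertices *nodes*. A colour is *available* if it lies in no palette. A pair of nodes *has colour $c$* if $c$ is available and an edge of $F_c$ joins them. A graph on the nodes is *rainbow* if its edges can be assigned distinct colours that they have. Put
$$k=n-1-\sum_B(|B|-1)/2.$$
Every rainbow graph has $\nu\le k$, because a larger matching would lift to a rainbow matching of size $n$.

A *witness* is a rainbow graph $H$ with $\nu(H)=k$ such that every block belongs to $D(H)$. Among block systems that have a witness, fix one maximizing
$$\Phi=\sum_B\bigl(|B|-1-Lx(B)-L^2\bigr),\qquad x(B)=\max\{0,\,|\Pi(B)|-|B|+1\}.$$
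The empty system has a witness, so $\Phi\ge0$. Hence $\sum_B x(B)\le2n/L\le\eta n$, and
$$\#\text{blocks}\le 2n/L^2\le\eta n,\qquad \#\text{available colours}\ge2k+(\varepsilon-\eta)n.\tag{1}$$

**Lemma 4.1.** *Let $H$ be a witness, and let $Q$ be a set of available colours such that $H$ is rainbow without using $Q$.*

(a) *$H$ has no nice odd cycle longer than $\ell$.*

(b) *For $c\in Q$, no block is joined in colour $c$ to more than $L$ nodes of $D(H)$.*

(c) *Let $Q_1,Q_2\subseteq Q$ be disjoint, each of size at most $q$. Let $w_0\in D(H)$, and suppose each node of $U_0\subseteq D(H)$ is joined to $w_0$ in a colour of $Q_1$. Then at most $2qL+L^2$ nodes of $D(H)\setminus\{w_0\}$ are joined to $U_0$ in colours of $Q_2$.*

*Proof.* Suppose we merge $g$ nodes into one block, whose palette consists of their old palettes and at most $g-1+a$ further colours, where $a\ge0$. Then $\Phi$ changes by at least
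$$g-1-La-L^2.\tag{2}$$
The last term can be omitted if one of the nodes was already a block.

(a) Merge the nodes of a nice odd cycle, using the colours of its edges, so that $a=1$. By (F3), the contraction of $H$ is a witness for the new system. Now (2) and maximality give $g\le\ell$.

For (b) and (c) we use a *star merge*, which works in any block system with a witness $H$. Let $b\in D(H)$ be joined to some other nodes of $D(H)$ by a star. Suppose the colours of the star lie in a set $Q'$ not used on $H$. We claim that a set containing the whole star can be merged with $a=|Q'|$, so that the contraction of $H$ is a witness and its set $D$ contains the image of $D(H)$.

Every matching in the union of $H$ and the star is rainbow, since it has at most one star edge. So this union has matching number $k$. Starting from $B=\{b\}$, we maintain three properties:

- $B$ is spanned by a factor-critical graph made of star edges and $|B|-1$ edges of $H$, where $|B|$ counts nodes;
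- $\nu(H/B)=k-(|B|-1)/2$;
- $D(H/B)$ contains the image of $D(H)$.

Suppose a leaf $w$ of the star lies outside $B$. By lifting matchings, we see that adding $Bw$ does not increase $\nu(H/B)$. So (F2) gives an even alternating $B$–$w$ path in $H/B$. Add this path and the star edge to $B$. The three properties persist, by (F3) and lifting. When all leaves lie in $B$, the claim follows.

For (b), apply one star merge with $a=1$. For (c), merge first at $w_0$ using $Q_1$, and then at the new block using $Q_2$. In each case, (2) shows that a failure of the stated bound would increase $\Phi$. ∎

From now on, graphs are on the nodes and colours are available colours.

## 5. States and links

A *state* consists of:

- a thin skeleton $K$ with $\nu(K)=k$, whose edges are divided into *free* and *private* edges;
- a witness $H\subseteq K$;
- a set $\mathcal R$ of *reserved* colours, such that every free edge has at least $\sqrt n$ reserved colours;
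- a map $\varphi$ that assigns to each private edge, and to each edge of $H$, a colour that it has.

We require that $\varphi$ is injective on the private edges, that it is injective on $E(H)$, and that it uses no reserved colour on $H$. Thus a private edge outside $H$ may share its colour with a free edge of $H$.

**Activation.** An edge $e$ of $K$ outside $H$ can be added to $H$ as follows.

- If $e$ is free, give it a reserved colour.
- If $e$ is private, keep $\varphi(e)$. If an edge of $H$ already uses this colour, that edge is free, and we recolour it with a reserved colour.

Then remove from $\mathcal R$ any colour now used on $H$. At most one colour is removed. In particular, $H$ stays rainbow when any bounded number of edges are activated.

**Lemma 5.1.** *Fix $\rho$, and let $n$ be large. In a state of cost at most $\rho$, let $e\notin E(K)$ join $D(K)$ to $D(K)\cup C(K)$. Suppose $e$ has either at least $\sqrt n$ reserved colours, or an unreserved colour outside the range of $\varphi$. Then $K+e$ is a thin skeleton with matching number $k$.*

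*Proof.* Treat $e$ as free in the first case and as private in the second. By activation, $H+E+e$ is a witness for every $E\subseteq E(K)$ of bounded size. Apply Lemmas 4.1(a) and 3.2. ∎

A state is *$\Lambda$-tidy* if $e(H)\le2k+2\eta n$, $|\mathcal R|\le\eta n$, and every node of $D(K)$ is within distance $\Lambda$ of $D(H)$ in $K$. By Lemma 3.1(a), its cost is at most $\ell\Lambda$. A colour is *idle* if it is neither reserved nor used on $H$. By (1), the set $I$ of idle colours of a tidy state has size at least $\varepsilon n/2$.

All blocks lie in $D(K)$, so the nodes of $A(K)\cup C(K)$ are original vertices. A *link of colour $c$* is a path in the original graph such that:

- it alternates between $F_c$-edges and $C$-edges of $K$, starting and ending with $F_c$-edges;
- both its ends lie in nodes of $D(K)$;
- it is not a single edge with both ends in blocks.

Links of one colour are vertex-disjoint in the original graph. A link is *short* if it has at most $h$ $C$-edges. It is *heavy* if it is short, neither end lies in a block, and each of its $F_c$-edges has at least $\delta n$ idle colours.

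**Lemma 5.2.** *Fix $\Lambda$, and let $n$ be large. In a $\Lambda$-tidy state, some idle colour has at least $\beta(K)-3\eta n$ heavy links.*

*Proof.* Write $D,A,C,\beta$ for the data of $K$, and let $b$ be the number of blocks. Fix a colour $c$. At most $n-1-k+b/2$ edges of $F_c$ have both ends in blocks, and at most $|A|$ meet $A$.

The other edges of $F_c$ form alternating paths and cycles with the $C$-edges, a common edge counting as a cycle of length two. Such a component has more $F_c$-edges than $C$-edges only if it is a link, and then it has one more. Hence
$$n\le(n-1-k+b/2)+|A|+|C|/2+\#\text{links}.$$
So there are at least $\beta-\eta n$ links of colour $c$. At most $n/h\le\eta n$ of them are not short.

Call a link *bad* if it is short but not heavy. Suppose for a contradiction that every idle colour has more than $\eta n$ bad links.

*Sampling.* Direct each bad link arbitrarily. On each bad link with no end in a block, *mark* an $F_c$-edge that has fewer than $\delta n$ idle colours. For each $v\in D$, fix a maximum matching $M_v$ of $K$ missing $v$ with at most $\ell\Lambda$ edges outside $H$. Take $M_v\subseteq H$ when $v\in D(H)$.

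Choose a uniformly random set $I'$ of $m$ idle colours, and orient the $C$-edges independently at random. Call $v\in D$ *spoiled* if $\varphi$ gives some private edge of $M_v$ a colour in $I'$. Only nodes outside $D(H)$ can be spoiled. There are at most $2k$ of these, and none is a block. So the expected number of spoiled nodes is at most $2n\ell\Lambda m/|I|=O(1)$.

Keep a bad link of colour $c$ if:

1. $c\in I'$, and the link traverses its $C$-edges in their chosen direction;
2. neither end is spoiled;
3. its marked edge, if it has one, has no colour in $I'\setminus\{c\}$.

In expectation, at least $2^{-h}\eta mn=4\alpha mn$ links satisfy condition 1. Condition 2 removes $O(1)$ of them. Condition 3 removes at most $mn\cdot m\delta n/(|I|-1)\le n$. Fix an outcome with at least $4\alpha mn-2n$ kept links.

Now prune repeatedly. If a $C$-edge is the $i$th of exactly $j$ $C$-edges on at least one but fewer than $\tau$ kept links, discard those links. At most $h^2\tau n$ links are discarded in total, so at least $3\alpha mn$ remain. Let $U$ be the set of nodes on the remaining links.

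**Claim.** *If $S\subseteq U$ and $Q\subseteq I'$ satisfy $|S|\le s$ and $|Q|\le2q$, then some witness $H^*\supseteq H$ has $S\subseteq D(H^*)$ and is rainbow without using $Q$.*

Let $z\in S$ be the head of a $C$-edge $az$ that is the $i$th of $j$ on a remaining link. At least $\tau$ remaining links contain $az$ in this position, and their colours are distinct. Choose one whose colour is outside $Q$ and has not been chosen before, and select its edge entering $a$.

If $i=1$, this edge starts at an unspoiled node $v\in D$. Otherwise it starts at the head of a $C$-edge in position $i-1$, and we repeat. We obtain a walk from an unspoiled $v$ to $z$ that traverses all its $C$-edges forwards. It therefore contains an even $M_v$-alternating path from $v$ to $z$.

Tails of $C$-edges are treated symmetrically, following links towards their other ends. If $z\in S\cap D$, take $v=z$. At most $hs$ colours are chosen altogether, so the choices are possible.

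Activate the edges of the relevant matchings $M_v$. This uses no colour of $I'$. Then add the selected edges. The resulting graph proves the Claim.

*Finding a forbidden configuration.* By the Claim and Lemma 4.1(b), each block contains an end of at most $L$ remaining links of any one colour. By (1), at most $2mn/L\le\alpha mn$ remaining links have an end in a block. So at least $2\alpha mn$ have marked edges. By condition 3, these edges are distinct, and they form a graph properly edge-coloured by $I'$.

Fix a maximum matching $R$ of $H$. No marked edge joins two nodes missed by $R$. Also, no node $x$ covered by $R$ has two marked edges to nodes missed by $R$. Otherwise, the Claim and (F1) would give a rainbow $k$-matching that avoids both their colours and misses $x$ and all but one of the $R$-missed nodes. One of the two edges would extend it.

Thus at least $2\alpha mn-2n\ge\alpha mn$ marked edges lie on the at most $2n$ nodes covered by $R$. They contain a subgraph of minimum degree at least $\alpha m/2$. In this subgraph choose a node $w_0$ and a set $U_0$ of $q$ neighbours. Let $Q_1$ be the colours of these $q$ edges.

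Choose $q$ further colours, forming $Q_2$, one at a time. With each colour we also choose the new nodes that it joins to $U_0$. At every stage at most $s$ nodes and $2q$ colours have been chosen. So each node of $U_0$ has at least $\alpha m/2-s-2q\ge\alpha m/4$ edges of unchosen colours to unchosen nodes. Some colour occurs on at least $\alpha q/4$ of these edges, and we choose it.

In total, at least $\alpha q^2/4>2qL+L^2$ nodes other than $w_0$ are joined to $U_0$ in colours of $Q_2$. Applying the Claim to all chosen nodes and colours contradicts Lemma 4.1(c). ∎

## 6. Proof of the Theorem

Put
$$\kappa=\frac{54\ell^7}{\varepsilon},\qquad \sigma=\frac{\delta}{2\kappa+4},\qquad t=\lfloor\sigma n\rfloor,\qquad T=\lceil4/\sigma\rceil,\qquad \theta=\frac{\eta}{6T}.$$
Note that $t\le\eta n$. Define $\Lambda_0=0$ and
$$\rho_i=\ell(\Lambda_i+2h+2),\qquad \Lambda_{i+1}=\left\lceil\frac{24T\rho_i}{\theta\delta}\right\rceil\qquad(0\le i<T).$$
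All these numbers except $t$ depend only on $\varepsilon$. Take $n$ large in terms of them.

Apply Lemma 2.2 to a witness, with $S$ the set of blocks. Let $K=H$ be the resulting skeleton, which is thin by Lemma 4.1(a). Make all its edges private, colour them distinctly, and put $\mathcal R=\emptyset$. This is a $\Lambda_0$-tidy state.

We describe a round that turns a $\Lambda_i$-tidy state into a $\Lambda_{i+1}$-tidy state and increases $|D(K)|$ by at least $t$. Initially at most $2k$ nodes lie outside $D(K)$, and $Tt>2n$. So $T$ rounds give a contradiction.

Each round will add at most $6\theta n$ colours to $\mathcal R$ and remove at most $\theta\delta n/(4T)$. An edge will have at least $\theta\delta n/2$ reserved colours when it is declared free. Therefore, throughout all rounds, $|\mathcal R|\le\eta n$ and every free edge has at least $\theta\delta n/4\ge\sqrt n$ reserved colours.

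### Step 1: add heavy links

Take the colour $c$ given by Lemma 5.2, together with its heavy links. Let $I$ be the present set of idle colours. Reserve each colour of $I$ independently with probability $\theta$. By Chernoff's inequality we can ensure that:

- at most $6\theta n$ colours are newly reserved;
- every $F_c$-edge of a heavy link has at least $\theta\delta n/2$ reserved colours, and at least $\delta n/2$ colours in $I\setminus\mathcal R$.

Add these edges to $K$ as free edges, one link at a time and in order along each link. An edge already in $K$ is declared free, and loses its $\varphi$-value unless it lies in $H$.

At every stage, each node of $D(K)$ is within distance $\Lambda_i+2h+1$ of $D(H)$. So Lemma 3.1(a) bounds the cost by $\rho_i$, and Lemma 5.1 shows inductively that we still have a state. At the end, all vertices of the added links lie in $D(K)$, as one sees by switching along each link from either end.

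If $|D(K)|$ has grown by at least $t$, go to Step 4. Otherwise, fewer than $\eta n$ of the links contain a $C$-edge, and $\beta(K)$ has grown by less than $\eta n$. The heavy links consisting of a single edge then form a matching $M$ inside the pieces of the present $K$, with
$$|M|\ge\beta(K)-5\eta n.\tag{3}$$

### Step 2: release $t$ colours

For each piece $W$ of $K$, the graph $H[W]$ has a near-perfect matching, because $\nu(H)=\nu(K)$. Apply Lemma 2.4 to $K[W]$, $(H\cup M)[W]$ and $M[W]$, obtaining $J_W$. Let $J$ consist of all the $J_W$ and all edges of $K$ outside the pieces. By (3),
$$|E(J)\setminus M|\le2\beta(K)+15\eta n+2|A(K)|+|C(K)|/2\le2k+15\eta n.$$

Call a colour a *candidate* if it is unreserved and $\varphi$ does not use it on $E(J)\setminus M$. By (1), there are at least $(\varepsilon-17\eta)n\ge\varepsilon n/2$ candidates.

In each piece $W$ with more than one node, apply Lemma 3.3 with
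$$J_1=H[W],\qquad J_2=J_W\cap(H\cup M).$$
These pieces have at most $3k$ nodes in total. So we obtain a family $\mathcal O$ of at most $27\ell^3n$ cycles, each of length at most $\ell^2$.

Define the *load* of a colour as the total length of the cycles in $\mathcal O$ that contain the edge of $H$ assigned this colour. The load is zero if there is no such edge. The loads sum to at most $27\ell^7n$. Hence some set $Q$ of $t$ candidates has total load at most $\kappa t$.

Let $X$ be the set of edges of $K$ outside $M$ whose $\varphi$-value lies in $Q$. Then $X$ is disjoint from $J$. Put $K'=K-X$. Form $H'$ from $H-X$ by adding the $M$-edges of every cycle in $\mathcal O$ that contains an edge of $H\cap X$.

We claim that $\nu(H')=k$ and $D(H')\supseteq D(H)$. Take any maximum matching of $H$. Its edges outside the pieces of $K$ lie in $J$, so they survive. Its restriction to a piece $W$ misses one node $z\in D(H[W])$. If $|W|>1$, take $M_z^1,M_z^2$ from Lemma 3.3, and switch $M_z^1$ along those cycles of $M_z^1\triangle M_z^2$ that contain an edge of $X$. Since $M_z^2\subseteq(H\cup M)-X$, the result is a perfect matching of $W-z$ in $H'$. Doing this in every piece gives a $k$-matching of $H'$ that misses the same nodes. This proves the claim.

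At most $(\kappa+1)t$ edges of $M\cap H'$ are either new to $H$ or have $\varphi$-value in $Q$. Each of them has at least $\delta n/2\ge(\kappa+2)t$ colours in $I\setminus\mathcal R$. Give them distinct colours from $I\setminus(\mathcal R\cup Q)$. These edges are free, so the requirements on $\varphi$ still hold. Now no colour of $Q$ lies in the range of $\varphi$.

Since $J\subseteq K'\subseteq K$, the graph $K'$ is a thin skeleton with $D(K')=D(K)$. Apply Lemma 3.1(a) to the subgraph $K'$, measuring distances in $K$. It shows that $(K',H')$ has cost at most $\ell(\Lambda_i+2h+1)=\rho_i-\ell$. Replace $(K,H)$ by $(K',H')$.

### Step 3: spend the released colours

Treat the colours $c\in Q$ in turn. Some edge of $F_c$ either joins two different pieces of the current $K$ or joins $D(K)$ to $C(K)$. Otherwise each edge of $F_c$ would meet $A(K)$, lie inside $C(K)$, or lie inside a piece with its blocks expanded. That would give
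$$n\le|A(K)|+|C(K)|/2+\beta(K)+\sum_B(|B|-1)/2=n-1.$$

Add such an edge to both $K$ and $H$, as a private edge with $\varphi$-value $c$. Provided the cost is at most $\rho_i$, Lemma 5.1 shows that we again have a state. The set $D(K)$ grows, by the two skeleton operations of Section 2.

It remains to check that the cost is still at most $\rho_i$ after each addition. Let $v\in D(K)$, and apply Lemma 2.1 with $J=K'$, the graph at the end of Step 2. Use a maximum matching of $K'$ missing $y$ with at most $\rho_i-\ell$ edges outside $H'$. The blossom $Z$ has at most $\ell$ edges, since $K$ is thin. Every edge of the path $P$ is either a $C$-edge of $K'$ or was added in this step, so $P\subseteq H$. Thus some maximum matching missing $v$ has at most $\rho_i$ edges outside $H$.

After this step, $|D(K)|$ has grown by at least $t$.

### Step 4: tidy the state

Whether we arrive from Step 1 or from Step 3, the cost is at most $\rho_i$. Write $\Lambda=\Lambda_{i+1}$. In the components of $K$ with more than $\Lambda$ nodes, choose a maximal set $S\subseteq D(K)$ with pairwise distances greater than $\Lambda$.

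The balls of radius $\lfloor\Lambda/2\rfloor$ about the nodes of $S$ are disjoint, and each has at least $\Lambda/2$ nodes. A skeleton with matching number $k$ has at most $3k$ non-isolated nodes. Hence $|S|\le6n/\Lambda\le\eta n$.

By the cost bound, activating at most
$$\rho_i|S|\le\frac{\theta\delta n}{4T}$$
edges achieves $S\subseteq D(H)$. Now use Lemma 2.2 to replace $H$ by a spanning subgraph with matching number $k$ whose set $D$ contains $S$ and all blocks. By (1), it has at most $2k+2\eta n$ edges. Edges removed from $H$ stay in $K$, and the free ones among them lose their $\varphi$-values.

A node of $D(K)$ in a large component is within distance $\Lambda$ of $S$. Any other component meeting $D(K)$ has odd order at most $\Lambda$, so it contains a node of $D(H)$. The state is therefore $\Lambda_{i+1}$-tidy.

This completes the round, and with it the proof of the Theorem. ∎
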